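\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Bismut-Elworthy-Li Formulas for Fractional SDE's in the Full Subcritical Range and an Application to Rough Volatility}

\bigskip
{\large Abstract}
\end{center}

We prove a Bismut-Elworthy-Li formula for SDE's with additive fractional Brownian noise of any Hurst parameter $H\in(0,1)$ and any drift in $L^q([0,T];L^p(\R^d))$ with $Hd/p+1/q<1-H$. The formula holds at every initial value, for measurable path-dependent payoffs, and for derivatives of every order below $(1-1/q)/H-d/p$. We also treat finite measures when $H<1/(d+1)$ and distributions of regularity above $\frac12-\frac1{2H}$. Uniqueness in law is established for all these drifts. No stochastic flow is needed; when $H<1/2$ and the flow has a derivative, we recover the usual Malliavin weight. As an application we compute sensitivities in a rough volatility model with discontinuous coefficients.

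\bigskip
\noindent\emph{keywords}: Bismut-Elworthy-Li formula, singular SDE's, fractional Brownian motion, weak uniqueness, stochastic volatility

\noindent\emph{Mathematics Subject Classification} (2020): 60H10, 60H50, 60G22, 91G20.

\section{Introduction}

To hedge a financial claim one needs its greeks, that is, the derivatives of its price with respect to the parameters of the model. If $X^x$ is the state process started at $x$ and $\Phi$ is the payoff, the basic examples are the first and second derivatives of $x\mapsto E[\Phi(X^x_T)]$. Payoffs are often discontinuous, so one looks for a representation
\[
\nabla_xE[\Phi(X_T^x)]=E[\Phi(X^x_T)\,\pi]
\]
with a weight $\pi$ that does not depend on $\Phi$. Such identities are called Bismut-Elworthy-Li (BEL) formulas \cite{Bi,EL}. They were brought into finance by Fourni\'e et al.\ \cite{F}.

Two features of market models complicate matters. Regime switching leads to discontinuous drifts, and the observed roughness of volatility \cite{GJR} leads to fractional noise. Both are present in the equation
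\begin{equation}\label{SDE}
dX^x_t=b(t,X^x_t)\,dt+dB^H_t,\qquad X^x_0=x\in\R^d,\quad 0\le t\le T,
\end{equation}
where $B^H$ is a fractional Brownian motion. For $H=\frac12$ and bounded measurable $b$, a BEL formula is due to Menoukeu-Pamen et al.\ \cite{MMNPZ}. Our starting point is the theorem of Amine, Coffie, Harang and Proske \cite{ACHP}, which builds on \cite{BNP}. For bounded and integrable $b$ and $H<\frac1{2(d+2)}$, they obtain a formula for the first derivative at almost every $x$. It has a continuous version if $H<\frac1{2(d+3)}$ and $\Phi$ is bounded and continuous. Their weight is an It\^o integral built from the derivative of the flow. See also \cite{CDP} for singular drifts and small $H$, \cite{Fan} for differentiable drifts, and \cite{Pa} for Volterra processes.

The solution theory of (\ref{SDE}) has advanced considerably since \cite{NO,CG,BNP}. For $b\in L^q([0,T];L^p(\R^d))$, the noise dominates the drift at small scales when
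\begin{equation}\label{LPS}
\frac{Hd}{p}+\frac1q<1-H .
\end{equation}
Weak solutions exist under (\ref{LPS}), and also for finite measures if $H<1/(d+1)$; see \cite{BLMy,BG}. The closest results on uniqueness that we know are the following.
\begin{itemize}
\item Galeati and Gerencs\'er \cite{GG} prove strong well-posedness for $b\in L^q([0,T];\C^\alpha)$ with $-H\alpha+1/\min(q,2)<1-H$.
\item Butkovsky, L\^e and Matsuda \cite{BLMa} prove strong well-posedness and Lipschitz stability in moments under (\ref{LPS}). They assume in addition $H<\frac12$, $p\ge2Hd$, and a further inequality when $p\le(1-H)^{-1}$ and $q>2$.
\item Butkovsky and Mytnik \cite{BM} prove weak uniqueness for time-independent $b\in\C^\alpha$ with $\alpha>\frac12-\frac1{2H}$ and $H\le\frac12$. For a general finite measure this requires $H<1/(2d+1)$.
\item Butkovsky, Ling and Lucertini \cite{BLL} prove weak uniqueness for bounded time-independent $b$ and $\frac12<H<\frac{\sqrt5+1}4$, and strong uniqueness if also $d=1$. The sign drift with $H>\frac12$ is treated in \cite{SM}.
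\end{itemize}
On the other hand, Hess-Childs and Rowan \cite{HR} show that pathwise uniqueness can fail for bounded drifts when $d=2$ and $H>\frac12$. A BEL formula for the whole range (\ref{LPS}) therefore cannot be based on the flow.

In this paper we prove uniqueness in law and a BEL formula under (\ref{LPS}) alone, for all $H\in(0,1)$ and all $d$. We do the same for finite measures with $H<1/(d+1)$, and for time-dependent distributions with $\alpha>\frac12-\frac1{2H}$. The formula reads
\[
\nabla^k_xE[\Phi(X^x_T)]=E[\Phi(X^x_T)\,\pi^x_k]=\lim_{\eps\to0}E[\Phi(X_T^x)\,\xi^\eps_k],
\]
where $\xi^\eps_k$ is an explicit Hermite polynomial of a Wiener integral and does not involve $b$. It holds for every $x$ and, under (\ref{LPS}), for every $k<(1-1/q)/H-d/p$. In particular, for a bounded measurable drift we obtain all derivatives of order less than $1/H$, whatever $H$ and $d$ are. We also show that the weight of \cite{ACHP} is valid whenever $H<\frac12$ and the flow has a derivative in a weak sense. This contains the main theorem of \cite{ACHP} and extends it to the range of \cite{BLMa}.

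The method is as follows. Switching the drift off for a short time $\eps$ makes the expectation a smooth function of $x$. The resulting error is controlled by the Lipschitz constant $\Lambda$ that we want to estimate. Interpolating against derivatives of a high order $N$ gives $\Lambda\le C+C\Lambda^{1-1/N}$, and hence a bound on $\Lambda$. Comparison with a smoother law followed by interpolation is a known tool for densities \cite{FP,DR,BC}; see \cite{AGRT} for the density of (\ref{SDE}). Here it is applied to the initial value, where the estimate closes on itself. We restart the equation from a path, as in Viens and Zhang \cite{VZ}. Our a priori bounds are variants of the stochastic sewing estimates of \cite{Le,BLMy,GG}.

The paper has three further sections. Section 2 contains the well-posedness result (Theorem \ref{WP}), the BEL formula (Theorem \ref{BEL}), its version in terms of the flow (Theorem \ref{Flow}), and examples showing sharpness (Proposition \ref{Sharp}). Section 3 treats a stock price model with rough volatility. The Appendix contains the Gaussian and a priori estimates.

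\section{Bismut-Elworthy-Li formula}

Fix $H\in(0,1)$. Let $B$ be a $d$-dimensional Brownian motion with respect to a filtration $(\F_t)$ satisfying the usual conditions. Let $B^H_t=\int_0^tK_H(t,r)\,dB_r$ be the standard Volterra representation of fractional Brownian motion \cite[Section 5.1.3]{N}. We write $E_s=E[\,\cdot\,|\F_s]$, $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, and $\psi_I=\psi_{s,t}=\psi_t-\psi_s$ for the increment of a process over $I=[s,t]$. Put
\[
Z^s_t=\int_{s\wedge t}^tK_H(t,r)\,dB_r,\qquad \zeta^{s,t}=Z^s-Z^t\quad(s\le t).
\]
These processes have continuous versions, since their increments have no larger variance than those of $B^H$. The path $Z^t$ is independent of $\F_t$. The path $\zeta^{s,t}$ is $\F_t$-measurable and independent of $\F_s$.

Let $\HH_s$ be the space of functions $\gamma=K_Hh:=\int_0^\cdot K_H(\cdot,r)h(r)\,dr$ with $h\in L^2([0,T])$ vanishing on $[0,s]$. Its norm is $\|\gamma\|_\HH=\|h\|_{L^2}$. By Lemma \ref{Gauss} in the Appendix, for $s<t$ the function
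\begin{equation}\label{ramp}
\gamma^{s,t}(r)=\frac{(r-s)_+}{t-s}\wedge1\quad\text{belongs to }\HH_s,\qquad\|\gamma^{s,t}\|_\HH\le C(t-s)^{-H}.
\end{equation}
Write $\gamma^{s,t}=K_Hh^{s,t}$ and define
\[
\xi^{s,t}_k=\nabla_z^k\Big|_{z=0}\exp\Big(z\cdot\int_0^Th^{s,t}\,dB-\frac{|z|^2}2\|h^{s,t}\|_{L^2}^2\Big),\qquad\xi^\eps_k=\xi^{0,\eps}_k .
\]
Thus $\xi_1^\eps=\int_0^Th^{0,\eps}dB$, and $\|\xi^\eps_k\|_m\le C\eps^{-Hk}$ for every finite $m$.

Let $(P_\nu)$ be the heat semigroup on $\R^d$. For $\alpha\le0$ set $\|f\|_{\C^\alpha}=\sup_{0<\nu\le1}\nu^{-\alpha/2}\|P_\nu f\|_\infty$. This is the $L^\infty$ norm if $\alpha=0$, and a norm of the Besov space $B^\alpha_{\infty,\infty}$ if $\alpha<0$. For $q\in(1,\infty]$ let $\|f\|_{q,\alpha}$ be the $L^q([0,T])$ norm of $t\mapsto\|f(t)\|_{\C^\alpha}$. Put
\[
\theta=\alpha+\frac{1-1/q}{H},\qquad\kappa=H(\theta-1).
\]
We assume that $b$ is measurable and satisfies one of the following two conditions.
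\begin{itemize}
\item[(A)] Each $b(t)$ is a locally integrable function or a vector Radon measure, $M:=\|\,|b|\,\|_{q,\alpha}<\infty$, and $\theta>1$.
\item[(B)] Each $b(t)$ is a distribution, $q=\infty$, $M:=\|b\|_{\infty,\alpha}<\infty$, and $\alpha>\frac12-\frac1{2H}$.
\end{itemize}
Under (B) we have $H\theta>\frac{1+H}2$, so $\theta>1$ in both cases. A drift in $L^q([0,T];L^p(\R^d))$, with $p\in[1,\infty]$ and (\ref{LPS}), satisfies (A) with $\alpha=-d/p$. A finite measure satisfies (A) with $\alpha=-d$ and $q=\infty$ if $H<1/(d+1)$. Unless we say otherwise, constants $C$ depend only on $H,d,T,q,\alpha,M$ and on the exponents in the statement at hand.

We call $b$ \emph{regular} if $t\mapsto\|b(t)\|_{C^2_b}$ belongs to $L^q$. The drifts $b_n=P_{1/n}b$ are regular, and they satisfy the same condition as $b$ with norm at most $M$.

It will be useful to replace the initial point by a path $w\in C([0,T];\R^d)$ and to consider
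\begin{equation}\label{SDEw}
X_t=w_t+\psi_t+Z^{s_0}_t,\qquad\psi_t=\int_{s_0}^tb(r,X_r)\,dr,\qquad s_0\le t\le T.
\end{equation}
Equation (\ref{SDE}) is the case $s_0=0$, $w\equiv x$. Following \cite{BLMy,BM}, we interpret the integral by approximation.

\begin{definition}\label{Def}
A solution from $(s_0,w)$ consists of a filtered probability space, a Brownian motion $B$ on it, and a continuous adapted process $\psi$ such that $X=w+\psi+Z^{s_0}$ satisfies
\[
A^n_t:=\int_{s_0}^tb_n(r,X_r)\,dr\longrightarrow\psi_t\quad\text{in probability, for every }t.
\]
Under (A) we require that $\psi$ has finite variation a.s. Under (B) we require that $\sup_{s<t}\|\psi_{s,t}\|_m/(t-s)^{(1+H)/2}<\infty$ for all finite $m$.
\end{definition}

For a function $b$ satisfying (A), this is equivalent to the usual notion of weak solution (Lemma \ref{Classical}). For regular $b$, the solution is obtained by solving an ODE path by path.

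\begin{theorem}\label{WP}
Assume (A) or (B). For every $(s_0,w)$, equation (\ref{SDEw}) has a solution, and it is unique in law. The solutions with drift $b_n$ converge to it in law. If $d=1$ and $b$ is a function satisfying (A), then pathwise uniqueness holds and the solution is strong.
\end{theorem}

This theorem and the BEL formula rest on the same auxiliary results. The first is proved in the Appendix.

\begin{lemma}\label{Apriori}
Every solution satisfies, for all finite $m$, all $n$ and all $s\le t$,
\[
\|\psi_{s,t}\|_m+\|A^n_{s,t}\|_m\le C(t-s)^{H\theta},\qquad\|A^n_t-\psi_t\|_2\le\eps_n,
\]
where $\eps_n\to0$ depends only on $n,H,d,T,q,\alpha,M$. Under (A), the first bound also holds for the total variations of $\psi$ and $A^n$ on $[s,t]$.
\end{lemma}

Fix $\tau\in(0,T]$ and a bounded Borel functional $F$ on $C([\tau,T];\R^d)$. We write $F(X)$ for $F(X|_{[\tau,T]})$. For regular $b$ and $s\le r\le\tau$ define
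\[
u^{s,r}(w)=E[F(X)],\quad\text{where $X$ is the solution from $(s,w)$ with drift }b1_{[r,T]},
\]
and put $u^s=u^{s,s}$. For a function $\phi$ of the path $w$, let $\nabla^k\phi(w)$ and $\nabla_{s,t}^k\phi(w)$ be the $k$-th derivatives at $z=0\in\R^d$ of $\phi(w+z)$ and of $\phi(w+z\gamma^{s,t})$, respectively. The derivative in the direction of a path $\gamma$ is denoted by $\partial_\gamma$.

We use three elementary facts. First, restarting the ODE at time $t$ and using the independence of $Z^t$ and $\F_t$ gives
\begin{equation}\label{restart}
u^{s,r}(w)=E[u^t(w+\zeta^{s,t}+\psi_t)],\qquad s\le r\le t\le\tau .
\end{equation}
Here $\psi_t$ is added as a constant path, and $\psi_t=0$ if $r=t$. Second, $u^{s,r}$ depends only on $w|_{[r,T]}$. Hence
\begin{equation}\label{local}
u^{s,r}(w+z)=u^{s,r}(w+z\gamma^{s,t}),\qquad s<t\le r.
\end{equation}
Third, the Cameron--Martin theorem gives, for $\gamma=K_Hh\in\HH_s^d$,
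\begin{equation}\label{CM}
u^{s,r}(w+\gamma)=E\Big[F(X)\exp\Big(\int_0^Th\cdot dB-\tfrac12\|h\|_{L^2}^2\Big)\Big].
\end{equation}
So $u^{s,r}$ is smooth along finite-dimensional subspaces of $\HH^d_s$, and $\nabla^k_{s,t}u^s(w)=E[F(X)\xi^{s,t}_k]$.

We call $F$ \emph{admissible} if it is Lipschitz and $0<\inf F\le F\le1$. The next lemma is the central estimate. It is stated for $m$-th roots, because this will give all moments of the weight.

\begin{lemma}\label{Key}
Let $b$ be regular, $F$ admissible, $m\ge1$ an integer, $k\ge0$ and $0<\vartheta<\theta$. Put $v^{s,r}=(u^{s,r})^{1/m}$ and $v^s=v^{s,s}$. Let $\delta=\tau-s>0$ and $s\le r\le t\le s+\delta/2$. Then for all $\gamma_1,\dots,\gamma_k$ in the unit ball of $\HH_s^d$, uniformly in $w$,
\begin{align}
|\partial_{\gamma_1}\cdots\partial_{\gamma_k}v^{s,r}|&\le C,\label{K1}\\
|\partial_{\gamma_1}\cdots\partial_{\gamma_k}(v^{s,r}-v^{s,t})|&\le C\Big(\frac{t-s}\delta\Big)^{H\vartheta}.\label{K2}
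\end{align}
The constant does not depend on $F$, on $\tau$, or on the derivatives of $b$.
\end{lemma}

\begin{proof}
By polarization we may take all $\gamma_i$ equal to one unit vector $\gamma$.

Let $N\ge2$ and $U(\lambda)=u^{s,r}(w+\lambda\gamma)$. By (\ref{CM}), $U^{(j)}(0)$ is the expectation of $F(X)$ times a Hermite polynomial of a standard Gaussian variable. Since $0\le F\le1$, H\"older's inequality gives $|U^{(j)}(0)|\le CU(0)^{1-1/(mN)}$ for $j\le N$. A derivative of $U^{1/m}$ of order at most $N$ is a linear combination of terms $U^{1/m-l}U^{(j_1)}\cdots U^{(j_l)}$ with $l\le N$. At $0$, each of them is bounded by $CU(0)^{1/m-l/(mN)}\le C$. This proves (\ref{K1}).

Define
\[
\Lambda=\sup_{0\le t<\tau}\ \sup_{w}\ \sup_{z\ne0}\ (\tau-t)^H\,\frac{|v^t(w+z)-v^t(w)|}{|z|}.
\]
Gronwall's lemma shows that $\Lambda<\infty$, because $b$ is regular and $F$ is admissible. By (\ref{restart}),
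\[
v^{s,r}(w)=\|v^t(w+\zeta^{s,t}+\psi_t)\|_m,\qquad v^{s,t}(w)=\|v^t(w+\zeta^{s,t})\|_m .
\]
Minkowski's inequality and Lemma \ref{Apriori} now give, for every $w$,
\begin{equation}\label{supdiff}
|v^{s,r}-v^{s,t}|\le\Lambda(\tau-t)^{-H}\|\psi_t\|_m\le C\Lambda\Big(\frac{t-s}\delta\Big)^{H\theta}.
\end{equation}
In the last step we used $\tau-t\ge\delta/2$ and $\delta^{H\theta-H}\le T^\kappa$.

The Landau--Kolmogorov inequality on $\R$ states that $\|\phi^{(k)}\|_\infty\le C\|\phi\|_\infty^{1-k/N}\|\phi^{(N)}\|_\infty^{k/N}$ for $k<N$. We apply it to $v^{s,r}-v^{s,t}$ on the line $w+\R\gamma$. By (\ref{K1}) and (\ref{supdiff}),
\begin{equation}\label{interp}
|\partial_\gamma^k(v^{s,r}-v^{s,t})|\le C\Big(\Lambda\Big(\frac{t-s}\delta\Big)^{H\theta}\Big)^{1-k/N}.
\end{equation}

Next we bound $\Lambda$. Put $t_j=s+2^{-j}\delta$ and write
\begin{equation}\label{decomp}
v^s=\sum_{j\ge0}\varphi_j,\qquad\varphi_0=v^{s,t_1},\qquad\varphi_j=v^{s,t_{j+1}}-v^{s,t_j}\quad(j\ge1).
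\end{equation}
The series converges uniformly by (\ref{supdiff}). By (\ref{local}), $\varphi_j(w+z)=\varphi_j(w+z\gamma^{s,t_{j+1}})$, and by (\ref{ramp}) this direction has norm at most $C\delta^{-H}2^{jH}$. Choose $N$ with $\theta(1-1/N)>1$. Then (\ref{K1}) and (\ref{interp}) with $k=1$ give
\[
\delta^H|\nabla v^s|\le C+C\Lambda^{1-1/N}\sum_{j\ge1}2^{jH}2^{-jH\theta(1-1/N)}\le C+C\Lambda^{1-1/N}.
\]
Taking the supremum over $s$ and $w$ yields $\Lambda\le C+C\Lambda^{1-1/N}$. Since $\Lambda$ is finite, $\Lambda\le C$. Finally, (\ref{K2}) follows from (\ref{interp}) with $N$ so large that $\theta(1-k/N)\ge\vartheta$.
\end{proof}

We record two consequences. By (\ref{ramp}) and (\ref{local}), the terms of (\ref{decomp}) satisfy, for all $k\ge0$ and $\gamma\in\HH^d_s$,
\begin{equation}\label{blocks}
|\nabla^k\varphi_j|\le C\delta^{-Hk}2^{-jH(\vartheta-k)},\qquad|\partial_\gamma\nabla^k\varphi_j|\le C\delta^{-Hk}2^{-jH(\vartheta-k)}\|\gamma\|_\HH .
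\end{equation}
Decomposing $v^s-v^{s,t}$ in the same way along the points $s+2^{-j}(t-s)$, we also get
\begin{equation}\label{tail}
|\nabla^k(v^s-v^{s,t})|\le C\delta^{-H\vartheta}(t-s)^{H(\vartheta-k)},\qquad k<\vartheta,\quad s<t\le s+\delta/2 .
\end{equation}

\begin{proposition}\label{Est}
Let $b$ be regular, $F$ admissible and $\eta\in(0,1)$. Let $\vartheta\in(1,\theta)$ be a non-integer and $k_0=\lfloor\vartheta\rfloor$. For $1\le k\le k_0$, $\delta=\tau-s$ and $s<t\le s+\delta/2$,
\begin{align}
|\nabla^ku^s(w)|&\le C\delta^{-Hk}\,u^s(w)^\eta,\label{Ea}\\
|\nabla^ku^s(w)-\nabla^k_{s,t}u^s(w)|&\le C\delta^{-H\vartheta}(t-s)^{H(\vartheta-k)}\,u^s(w)^\eta,\label{Eb}\\
|\nabla^{k_0}u^s(w+z)-\nabla^{k_0}u^s(w)|&\le C\delta^{-H\vartheta}|z|^{\vartheta-k_0}\,\big(u^s(w)\vee u^s(w+z)\big)^\eta.\label{Ec}
\end{align}
\end{proposition}

\begin{proof}
Choose $m$ with $1-(k_0+1)/m\ge\eta$, and let $0\le i\le k_0$. Summing (\ref{blocks}) gives $|\nabla^iv^s|\le C\delta^{-Hi}$ and
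\[
|\nabla^iv^s(w+z)-\nabla^iv^s(w)|\le C\delta^{-Hi}\sum_{j\ge0}2^{-jH(\vartheta-k_0)}\big(1\wedge2^{jH}\delta^{-H}|z|\big)\le C\delta^{-Hi}(\delta^{-H}|z|)^{\vartheta-k_0}.
\]
By (\ref{local}), $\nabla^iv^{s,t}=\nabla^i_{s,t}v^{s,t}$. We bound $\nabla^i(v^s-v^{s,t})$ by (\ref{tail}), and $\nabla^i_{s,t}(v^s-v^{s,t})$ by (\ref{K2}) and (\ref{ramp}). This gives
\[
|\nabla^iv^s-\nabla^i_{s,t}v^s|\le C\delta^{-Hi}\Big(\frac{t-s}\delta\Big)^{H(\vartheta-i)}.
\]
A derivative of order $k$ of $u^s=(v^s)^m$ is a linear combination of terms $(v^s)^{m-l}\nabla^{i_1}v^s\cdots\nabla^{i_l}v^s$ with $l\le k$ and $i_1+\dots+i_l=k$. The same holds with $\nabla_{s,t}$ in place of $\nabla$. Estimate these products, and their differences one factor at a time. A power of $v^s$ of order at least $m-k_0-1$ always remains, and $(v^s)^{m-k_0-1}\le(u^s)^\eta$. The three bounds follow.
\end{proof}

Now let $X$ be any solution of (\ref{SDEw}) for the possibly singular drift $b$. Its state at time $t$ is the $\F_t$-measurable path
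\[
\Theta_t=w+\zeta^{s_0,t}+\psi_t .
\]
For $r\ge t$ we have $X_r=\Theta_t(r)+\psi_{t,r}+Z^t_r$. For $s\le t$ we have $\Theta_t=\Theta_s+\zeta^{s,t}+\psi_{s,t}$. Let $u^t_n$ be the function $u^t$ for the drift $b_n$.

\begin{lemma}\label{Gcont}
Let $F$ be admissible, $s_0<s_1<s_2<\tau$, $m\ge2$ and $0<\lambda<\kappa\wedge\frac12$. Put $G^n_t=\nabla u_n^t(\Theta_t)$. Then, for $s_1\le s\le t\le s_2$,
\[
|G^n_t|\le C,\qquad\|G^n_t-G^n_s\|_m\le C(t-s)^\lambda .
\]
Here $C$ may depend on $s_1$ and $\tau-s_2$, but not on $n$.
\end{lemma}

\begin{proof}
We drop the index $n$. The first bound is (\ref{Ea}). For the second we may assume $\ell=t-s\le(\tau-s_2)/2$. Write $\zeta=\zeta^{s,t}$. By (\ref{restart}), $\nabla u^{s,t}(\Theta_s)=E_s\nabla u^t(\Theta_s+\zeta)$. Therefore
\begin{align*}
G_t-G_s={}&\big[\nabla u^t(\Theta_s+\zeta+\psi_{s,t})-\nabla u^t(\Theta_s+\zeta)\big]+\big[\nabla u^{s,t}(\Theta_s)-\nabla u^s(\Theta_s)\big]\\
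&+\big[\nabla u^t(\Theta_s+\zeta)-E_s\nabla u^t(\Theta_s+\zeta)\big].
\end{align*}
Since $\lambda/(H\theta)<1\wedge(\theta-1)$, the first bracket is at most $C|\psi_{s,t}|^{\lambda/(H\theta)}$ by (\ref{Ec}). Its $L^m$ norm is at most $C\ell^\lambda$ by Lemma \ref{Apriori}. The second bracket is at most $C\ell^\lambda$, by (\ref{tail}) for $v=u$ and $\vartheta=1+\lambda/H$.

The $L^m$ norm of the third bracket is at most $2\|\nabla u^t(\Theta_s+\zeta)-\nabla u^t(\Theta_s)\|_m$. Decompose $u^t=\sum_j\varphi_j$ as in (\ref{decomp}), with starting time $t$. Then $\varphi_j$ depends only on the path on $[t+\rho_j,T]$, where $\rho_j=2^{-j-1}(\tau-t)$. If $\rho_j\ge\ell$, Lemma \ref{Gauss}(iii) provides an element of $\HH^d_t$ that agrees with $\zeta$ on this interval and whose norm is at most $C(\ell/\rho_j)^{1/2}$ in $L^m$. For these $j$ we use the second bound in (\ref{blocks}), and for the others the first, again with $\vartheta=1+\lambda/H$. We obtain
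\[
\|\nabla u^t(\Theta_s+\zeta)-\nabla u^t(\Theta_s)\|_m\le C\sum_{j\ge0}\rho_j^\lambda\big(1\wedge(\ell/\rho_j)^{1/2}\big)\le C\ell^\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{WP}]
\emph{Existence.} Let $X^n=w+\psi^n+Z^{s_0}$ be the solution with drift $b_n$. By Lemma \ref{Apriori} and Kolmogorov's criterion, the triples $(\psi^n,B,Z^{s_0})$ are tight. Consider a limit point $(\psi,B,Z^{s_0})$ and put $X=w+\psi+Z^{s_0}$. The increments of $B$ after time $t$ remain independent of the past of $(\psi,B)$. So $B$ is a Brownian motion for the augmented filtration of $(\psi,B)$. The moment bounds on the increments, and on the variation under (A), pass to the limit by lower semicontinuity.

Lemma \ref{Apriori} for the drift $b_n$ gives $\|\int_{s_0}^tP_{1/k}b_n(r,X^n_r)\,dr-\psi^n_t\|_2\le\eps_k$. As $n\to\infty$, $P_{1/k}b_n\to b_k$ in $L^1([0,T];L^\infty)$. Hence $\|\int_{s_0}^tb_k(r,X_r)\,dr-\psi_t\|_2\le\eps_k$, and $X$ is a solution.

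\emph{Uniqueness.} Let $X$ be any solution. Consider functionals
\begin{equation}\label{product}
F(X)=\prod_{i=1}^N\Phi_i(X_{\tau_i}),\qquad s_0<\tau=\tau_1<\dots<\tau_N\le T,\quad\Phi_i\in C_b^2,\quad\tfrac12\le\Phi_i\le1 .
\end{equation}
We claim that
\begin{equation}\label{claim}
u_n^s(\Theta_s)\longrightarrow E_sF(X)\quad\text{in }L^1,\qquad s_0\le s<\tau .
\end{equation}
For $s=s_0$ this says that $EF(X)=\lim_nu_n^{s_0}(w)$, which determines the law of $X$. Together with tightness, it also gives the convergence in law of $X^n$.

We argue by induction on $N$. We have $u_n^\tau(w)=\Phi_1(w_\tau)\tilde u^\tau_n(w)$, where $\tilde u_n$ belongs to the product of the remaining factors, and $\tilde u_n=1$ if $N=1$. By (\ref{Ea}), $z\mapsto u^\tau_n(w+z)$ is Lipschitz, uniformly in $n$ and $w$. By the induction hypothesis, $u^\tau_n(\Theta_\tau)\to E_\tau F(X)$ in $L^1$. So it suffices to show that $\EE_{s,\tau}\to0$ in $L^1$, where
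\[
\EE_{s,t}=E_su^t_n(\Theta_t)-u^s_n(\Theta_s).
\]
Note that $\EE_{s,t}=\EE_{s,r}+E_s\EE_{r,t}$ for $s\le r\le t$.

Let $\tilde X=\Theta_s+\tilde\psi+Z^s$ solve the equation with drift $b_n$ on $[s,T]$. By (\ref{restart}) and Lemma \ref{Apriori}, both applied conditionally on $\F_s$,
\begin{equation}\label{defect}
\EE_{s,t}=E_s\big[u_n^t(\Theta_t)-u^t_n(\Theta_t-\Delta)\big],\qquad\Delta=\psi_{s,t}-\tilde\psi_t,\qquad\|\Delta\|_1\le C(t-s)^{H\theta}.
\end{equation}
Fix $s<\tau$, and let $s<s_1\le(s+\tau)/2<s_2<\tau$. By (\ref{defect}) and the Lipschitz bounds at the times $s_1$ and $\tau$,
\[
\|\EE_{s,s_1}\|_1+\|\EE_{s_2,\tau}\|_1\le C\big((s_1-s)^{H\theta}+(\tau-s_2)^{H\theta}\big),
\]
with $C$ independent of $n,s_1,s_2$. It remains to show that $\EE_{s_1,s_2}\to0$ for fixed $s_1,s_2$.

Put $R=\psi-A^n$, and let $[s,t]$ now denote a subinterval of $[s_1,s_2]$. In (\ref{defect}) we have
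\[
\Delta-R_{s,t}=\int_s^t\big(b_n(r,X_r)-b_n(r,\tilde X_r)\big)dr,\qquad X_r-\tilde X_r=\psi_{s,r}-\tilde\psi_r .
\]
For fixed $n$, the second derivative of $z\mapsto u^t_n(w+z)$ is bounded uniformly in $t$ and $w$, as one sees by differentiating the ODE. Taylor's formula gives
\[
\big\|\EE_{s,t}-E_s[G^n_t\cdot R_{s,t}]\big\|_1\le C_n\Big(E|\psi_{s,t}|^2+\Big(\int_s^t\|b_n(r)\|_\infty dr\Big)^2+(t-s)^{H\theta}\int_s^t\|\nabla b_n(r)\|_\infty dr\Big).
\]
Let $\D_j$ be the partition of $[s_1,s_2]$ into $2^j$ equal intervals. The sum of the right hand side over $\D_j$ tends to $0$ as $j\to\infty$. For the first term, this holds under (A) because $\psi$ is continuous with square integrable variation, and under (B) because $2H\theta>1$. Hence, in $L^1$,
\[
\EE_{s_1,s_2}=\lim_{j\to\infty}E_{s_1}S_j,\qquad S_j=\sum_{[s,t]\in\D_j}G^n_t\cdot R_{s,t}.
\]
Let $I'$ and $I''$ be the left and right halves of an interval $I$. Then $S_j-S_{j+1}=\sum_{I\in\D_j}G^n_{I''}\cdot R_{I'}$, and
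\begin{equation}\label{series}
\|\EE_{s_1,s_2}\|_1\le\|S_0\|_1+\sum_{j\ge0}\|S_j-S_{j+1}\|_1 .
\end{equation}
Each term on the right tends to $0$ as $n\to\infty$, since $G^n$ is bounded and $\|R_t\|_2\le\eps_n$. Lemmas \ref{Apriori} and \ref{Gcont} give a summable majorant that does not depend on $n$. Under (A), take $m>1/\lambda$ and estimate
\[
\|S_j-S_{j+1}\|_1\le\Big\|\max_{I\in\D_{j+1}}|G^n_I|\Big\|_2\ \|\mathrm{Var}(R)\|_2\le C2^{j/m-j\lambda},
\]
where $\mathrm{Var}$ denotes total variation. Under (B), we have $\|S_j-S_{j+1}\|_1\le C2^{j(1-\lambda-H\theta)}$. We can choose $\lambda<\kappa\wedge\frac12$ with $\lambda+H\theta>1$, because $H\theta>\frac12$ and $\kappa+H\theta=2H\theta-H>1$. Thus (\ref{series}) tends to $0$, and (\ref{claim}) is proved.

\emph{The case $d=1$.} We use the classical argument with the maximum of two solutions; compare \cite{BM,BLL}. Let $X$ and $X'$ be solutions on one filtered space with the same $B$. By Lemma \ref{Classical}, $(X-X')_+$ is absolutely continuous with derivative $1_{\{X>X'\}}(b(t,X_t)-b(t,X'_t))$. So $X\vee X'$ is a solution too. It dominates $X$ and $X'$ and has the same law as both, which forces $X=X'$. Strong existence follows from the Yamada--Watanabe theorem \cite{Ku}.
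\end{proof}

We can now state the main result. Let $X^x$ be a solution of (\ref{SDE}), and put $\G^x_\tau=\sigma(X^x_t:\tau\le t\le T)$. Payoffs of the form $\Phi(X_T^x)$ correspond to $\tau=T$.

\begin{theorem}[Bismut-Elworthy-Li formula]\label{BEL}
Let $H\in(0,1)$, assume (A) or (B), and let $0<\tau\le T$. Let $\vartheta\in(1,\theta)$ be a non-integer and $k$ an integer with $1\le k<\vartheta$.
\begin{itemize}
\item[(i)] For every $x\in\R^d$, the limit $\pi^x_k=\lim_{\eps\to0}E[\xi_k^\eps\,|\,\G^x_\tau]$ exists in $L^m$ for all finite $m$. For $0<\eps\le\tau/2$,
\[
\|\pi_k^x\|_m\le C\tau^{-Hk},\qquad\big\|\pi^x_k-E[\xi^\eps_k\,|\,\G^x_\tau]\big\|_m\le C\tau^{-H\vartheta}\eps^{H(\vartheta-k)}.
\]
\item[(ii)] Let $U\subset\R^d$ be open, and let $F$ be a Borel functional on $C([\tau,T];\R^d)$ such that $\int_UE|F(X^x)|^{p_0}dx<\infty$ for some $p_0>1$. Then $x\mapsto E[F(X^x)]$ belongs to $C^\vartheta_{\rm loc}(U)$, and for every $x\in U$
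\begin{equation}\label{formula}
\nabla_x^kE[F(X^x)]=E[F(X^x)\,\pi^x_k]=\lim_{\eps\to0}E[F(X^x)\,\xi^\eps_k].
\end{equation}
\item[(iii)] If $F$ is bounded, the $C^\vartheta(\R^d)$ norm of $x\mapsto E[F(X^x)]$ is at most $C\tau^{-H\vartheta}\|F\|_\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
In general $\pi^x_k$ is given as a limit, and not as a single It\^o integral. The last expression in (\ref{formula}) involves no conditional expectation and no derivative of $b$ or of the flow, and (i) bounds its error. We make no claim about the endpoint $\vartheta=\theta$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{BEL}]
By Theorem \ref{WP}, the function $u^s(w)=E[F(X)]$, with $X$ a solution from $(s,w)$, is well defined for the drift $b$ and all bounded Borel $F$. Formula (\ref{CM}) with $r=s$ remains true. Indeed, under the measure with the density appearing there, $X$ is a solution from $(s,w+\gamma)$. The moment condition in case (B) is preserved because this density has all moments.

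Suppose that functions $u_n^s$ with values in $[0,1]$ satisfy (\ref{CM}) and (\ref{Ea})--(\ref{Ec}), and converge to $u^s$ at every $w$. The maps $z\mapsto u^s_n(w+z)$ are bounded in $C^\vartheta$, and the maps $z\mapsto u^s_n(w+z\gamma^{s,t})$ are bounded in every $C^N$. By the Arzel\`a--Ascoli theorem, their derivatives up to order $\lfloor\vartheta\rfloor$ converge. So $u^s$ satisfies (\ref{Ea})--(\ref{Ec}) as well.

We apply this observation twice. First, the convergence in law in Theorem \ref{WP} gives (\ref{Ea})--(\ref{Ec}) for the drift $b$ and admissible $F$. Second, the class of functionals $F$ with values in $[0,1]$ for which these bounds hold is closed under pointwise limits. It therefore contains all Borel functionals with values in $[0,1]$. This proves (iii).

Put $\pi^\eps=E[\xi^\eps_k|\G^x_\tau]$, and let $0<\eps'<\eps\le\tau/2$. Applying (\ref{Eb}) to indicators, we get for all $A\in\G^x_\tau$
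\[
\big|E[1_A(\pi^\eps-\pi^{\eps'})]\big|\le L\,\PP(A)^\eta,\qquad L=C\tau^{-H\vartheta}\eps^{H(\vartheta-k)}.
\]
Let $A$ be the event that a given component of $\pm(\pi^\eps-\pi^{\eps'})$ exceeds $y>0$. Then $y\,\PP(A)\le L\,\PP(A)^\eta$, that is, $\PP(A)\le(L/y)^{1/(1-\eta)}$. Choosing $\eta$ with $1/(1-\eta)>m$ gives $\|\pi^\eps-\pi^{\eps'}\|_m\le CL$. This proves the convergence and the rate in (i). The bound on $\pi^x_k$ follows by taking $\eps=\tau/2$. Letting $t=\eps\to0$ in (\ref{Eb}), with $s=0$, gives (\ref{formula}) for bounded $F$.

For the general case of (ii) we may assume $F\ge0$. Put $u_y(x)=\PP(F(X^x)>y)$, and let $K\subset U$ be a closed ball. From now on constants may depend on $K,U,F,\tau$. By (\ref{Ea}) with $\eta=1-1/m$, the function $u_y^{1/m}$ is Lipschitz, uniformly in $y$. So for $x\in K$ it is at least $\frac12u_y(x)^{1/m}$ on a ball in $U$ of radius $c\,u_y(x)^{1/m}$. Hence
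\[
u_y(x)^{1+d/m}\le C\int_Uu_y(x')\,dx'\le Cy^{-p_0},\qquad x\in K.
\]
Choose $m$ and $\eta$ so that $\eta p_0m/(m+d)>1$. Then $F(X^x)\in L^{p_1}$ for some $p_1>1$ and all $x\in K$. Moreover, (\ref{Ea}) and (\ref{Ec}) give $\int_0^\infty\|u_y\|_{C^\vartheta(K)}\,dy<\infty$. Thus $E[F(X^x)]=\int_0^\infty u_y(x)\,dy$ belongs to $C^\vartheta(K)$ and can be differentiated under the integral. Now (\ref{formula}) follows from the bounded case, Fubini's theorem and (i).
\end{proof}

Next we relate $\pi_1^x$ to the weight of \cite{ACHP}. Let $H<\frac12$. For a progressively measurable $Y\in L^2([0,T]\times\Omega;\R^d)$ put $\xi(Y)=\int_0^TK_H^{-1}(\int_0^\cdot Y_r\,dr)\cdot dB$. By the formula for $K_H^{-1}$ (see \cite{NO,ACHP}),
\begin{equation}\label{xiY}
\xi(Y)=C_H\int_0^Ts^{H-\frac12}\Big(\int_0^s(s-r)^{-H-\frac12}r^{\frac12-H}Y_r\,dr\Big)\cdot dB_s,
\end{equation}
where $C_H^{-1}=c_H\Gamma(\frac12+H)\Gamma(\frac12-H)$ and $c_H$ is the normalizing constant of $K_H$. Since $(r/s)^{1/2-H}\le1$, Young's convolution inequality shows that $Y\mapsto\xi(Y)$ is bounded into $L^2(\Omega)$.

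\begin{theorem}\label{Flow}
Let $H<\frac12$, assume (A) or (B), and let $x,e\in\R^d$. Suppose that $X^x$ and $X^{x+\delta_je}$, with $0\ne\delta_j\to0$, are solutions on one filtered space with the same $B$, and that
\[
\delta_j^{-1}(X^{x+\delta_je}-X^x)\longrightarrow J\quad\text{weakly in }L^2([0,\tau]\times\Omega;\R^d).
\]
Let $a$ be a bounded Borel function that vanishes outside $[0,\tau]$ and has integral $1$. Then $e\cdot\pi^x_1=E[\xi(aJ)\,|\,\G^x_\tau]$. In particular, if $F$ is as in Theorem \ref{BEL}(ii), $x\in U$ and $F(X^x)\in L^2(\Omega)$, then
\begin{equation}\label{flowformula}
e\cdot\nabla_xE[F(X^x)]=E[F(X^x)\,\xi(aJ)].
\end{equation}
\end{theorem}

\begin{proof}
Functionals of the form (\ref{product}) are closed under products up to linear combinations, and they generate $\G^x_\tau$. So it suffices to prove (\ref{flowformula}) for such $F$.

Let $\Theta$ be the state process of $X^x$ and $G_s=\nabla u^s(\Theta_s)$. We have $\nabla u^s_n\to\nabla u^s$ pointwise, so $G$ satisfies the bounds of Lemma \ref{Gcont}. By (\ref{claim}), $E_sF(X^x)=u^s(\Theta_s)$. Apply this identity under the measure with the density in (\ref{CM}) for $\gamma=z\gamma^{s,t}$, which agrees with $\PP$ on $\F_s$. Differentiating in $z$ gives
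\[
E_s[F(X^x)\xi_1^{s,t}]=\nabla_{s,t}u^s(\Theta_s).
\]

Fix $s_2<\tau$. Let $Y=\chi1_{(s,t]}$, where $0<s<t\le s_2$ and $\chi$ is bounded and $\F_s$-measurable. For any partition of $[s,t]$ into intervals $[r,r']$ we have $\xi(Y)=\sum(r'-r)\,\chi\cdot\xi_1^{r,r'}$. Let the mesh tend to $0$, and use the last display, (\ref{Eb}) and the continuity of $G$ in $L^2$. We get
\begin{equation}\label{IBP}
E[F(X^x)\xi(Y)]=E\int_0^{s_2}G_r\cdot Y_r\,dr .
\end{equation}
By linearity and density, (\ref{IBP}) holds for all progressively measurable $Y\in L^2$ that vanish after $s_2$.

For $y=x+\delta_je$, the state of $X^y$ at time $s$ is $\Theta_s+(X^y_s-X^x_s)$. Take $1<\vartheta<\theta\wedge2$. By (\ref{claim}) and (\ref{Ec}), uniformly in $s\le s_2$,
\[
EF(X^y)-EF(X^x)=E[G_s\cdot(X^y_s-X^x_s)]+O\big(E|X^y_s-X^x_s|^\vartheta\big).
\]
Multiply by $a(s)/\delta_j$ and integrate over $[0,s_2]$. A weakly convergent sequence is bounded, so the error term is $O(|\delta_j|^{\vartheta-1})$. In the limit, (\ref{IBP}) gives
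\[
e\cdot\nabla_xE[F(X^x)]\int_0^{s_2}a(s)\,ds=E\big[F(X^x)\,\xi(aJ1_{[0,s_2]})\big].
\]
It remains to let $s_2\uparrow\tau$.
\end{proof}

\begin{remark}
Suppose that strong solutions exist and $\sup_t\|X^x_t-X^y_t\|_2\le C|x-y|$. By weak compactness, Theorem \ref{Flow} then applies at every $x$. By Rademacher's theorem for Hilbert-valued maps, $J=\partial_eX^x$ for almost every $x$. In the setting of \cite{ACHP}, this Lipschitz bound follows from Lemma 2 and Proposition 4 there. Under the conditions of \cite{BLMa} it is part of their stability theorem. For $\tau=T$, the substitution $r=s-u$ in (\ref{xiY}) and the stochastic Fubini theorem turn (\ref{flowformula}) into the formula of \cite{ACHP}.
\end{remark}

Finally, we show that neither the condition $\theta>1$ nor the order $\theta$ can be improved in general.

\begin{proposition}\label{Sharp}
Let $d\ge2$, $-1<\alpha\le0$, $q\in(1,\infty]$ and $\Phi(x)=x_2$. In each of the following cases there is a function $b$ with $\|\,|b|\,\|_{q,\alpha}<\infty$ for which (\ref{SDE}) has an explicit strong solution, $\Phi(X^x_T)$ is locally bounded in $L^{p_0}(\Omega)$ for some $p_0>1$, and the stated property holds.
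\begin{itemize}
\item[(i)] If $0<\theta\le1$, then $x\mapsto E[\Phi(X^x_T)]$ is not differentiable at $0$.
\item[(ii)] If $1<\theta<\vartheta$, then $x\mapsto E[\Phi(X^x_T)]$ is not of class $C^\vartheta$ near $0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f(y)=\mathrm{sgn}(y)|y|^\alpha$ and $b(t,x)=a(t)f(x_1)e_2$, where $0\le a\in L^q$. The first coordinate of the solution is $x_1+B^{H,1}$, and the second is obtained by integration. Since $\theta>0$, we have $\int_0^Ta(t)t^{H\alpha}dt<\infty$. This gives the moment bound whenever $p_0|\alpha|<1$. It also shows that $E[\Phi(X^x_T)]=x_2+\phi(x_1)$ with the bounded odd function
\[
\phi=\int_0^Ta(t)\,P_{t^{2H}}f\,dt .
\]
By scaling, $(P_\nu f)^{(k)}(0)=c_k\nu^{(\alpha-k)/2}$. Here $c_1>0$, and the heat equation gives $c_{k+2}=(\alpha-k)c_k$. So $c_k\ne0$ for odd $k$.

(i) If $\theta\le1$, then $t^{H(\alpha-1)}$ is not in the Lebesgue space with exponent conjugate to $q$. So we can choose $a$ with $\int_0^Ta(t)t^{H(\alpha-1)}dt=\infty$. Since $P_\nu f(y)/y\ge0$, Fatou's lemma gives $\phi(y)/y\to\infty$ as $y\to0$.

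(ii) Take $a(t)=t^{-\beta}\in L^q$ with $\theta_\beta:=\alpha+(1-\beta)/H<\vartheta$. For odd $k>\vartheta$ and small $\nu$,
\[
|(P_\nu\phi)^{(k)}(0)|=|c_k|\int_0^Tt^{-\beta}(\nu+t^{2H})^{(\alpha-k)/2}dt\ge c\,\nu^{(\theta_\beta-k)/2}.
\]
If $\phi$ were of class $C^\vartheta$ near $0$, the left hand side would be $O(\nu^{(\vartheta-k)/2})$. This is a contradiction.
\end{proof}

\section{Application: Stock price model with rough stochastic volatility}

Consider the model of \cite[Section 3]{ACHP},
\begin{align*}
dS_t&=\mu S_t\,dt+g(\sigma_t)S_t\,dW_t,&S_0&=x_1>0,\\
d\sigma_t&=b(t,\sigma_t)\,dt+dB^H_t,&\sigma_0&=x_2\in\R,
\end{align*}
where $W$ is a Wiener process independent of $B$. The formula obtained there requires $H<\frac16$, a bounded and integrable $b$, and $g\in C^2_b$. We allow any $H\in(0,1)$, any function $b$ satisfying (A), and any Borel function $g$ with $0<g_0\le g\le g_1$. Thus both the drift and the level of the volatility may switch between regimes. By Theorem \ref{WP}, the model has a unique strong solution. Put $V=\int_0^Tg(\sigma_t)^2dt$.

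\begin{theorem}\label{Vol}
Let $\Phi$ be a Borel function with $|\Phi(s,y)|\le C(1+s^N)$ for some $N$, and put $\Pi(x_1,x_2)=E[\Phi(S_T,\sigma_T)]$. For all $x_1>0$ and $x_2\in\R$,
\[
\partial_{x_1}\Pi=E\Big[\Phi(S_T,\sigma_T)\,\frac1{x_1V}\int_0^Tg(\sigma_t)\,dW_t\Big].
\]
Moreover, $\Pi(x_1,\cdot)\in C^\vartheta(\R)$ for every non-integer $\vartheta\in(1,\theta)$. For $1\le k<\vartheta$ and $0<\eps\le T/2$,
\[
\big|\partial_{x_2}^k\Pi-E[\Phi(S_T,\sigma_T)\,\xi^\eps_k]\big|\le C\eps^{H(\vartheta-k)},
\]
where $C$ may also depend on $x_1,\mu,g_0,g_1$ and $\Phi$.
\end{theorem}

\begin{proof}
Given $B$, the variable $\log S_T$ is Gaussian with mean $\log x_1+\mu T-V/2$ and variance $V\in[g_0^2T,g_1^2T]$. Differentiating its density in $x_1$ gives the first formula. For fixed $x_1$ we also get $E[\Phi(S_T,\sigma_T)|B]=\Psi(V,\sigma_T)$, where $\Psi$ and $\partial_V\Psi$ are bounded on $[g_0^2T/2,g_1^2T]\times\R$.

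The variable $V$ depends on the path near time $0$, so we decompose it. Let $\tau_j=2^{-j}T$, $F_0=0$, and $F_j=\Psi(\int_{\tau_j}^Tg(\sigma_t)^2dt,\sigma_T)$ for $j\ge1$. Then $f_j=F_j-F_{j-1}$ is a functional of $\sigma|_{[\tau_j,T]}$ with $|f_j|\le C\tau_j$, and $\Psi(V,\sigma_T)=\sum_{j\ge1}f_j$. By Theorem \ref{BEL}(iii), the $C^\vartheta$ norm of $x_2\mapsto Ef_j$ is at most $C\tau_j^{1-H\vartheta}$. This is summable, because $H\vartheta<H\theta\le1$.

By Theorem \ref{BEL}(i) and (ii), $|\partial^k_{x_2}Ef_j-E[f_j\xi^\eps_k]|$ is at most $C\tau_j^{1-H\vartheta}\eps^{H(\vartheta-k)}$ if $\tau_j\ge2\eps$. Otherwise it is at most $C\tau_j(\tau_j^{-Hk}+\eps^{-Hk})$. The sum over $j$ is bounded by $C\eps^{H(\vartheta-k)}+C\eps^{1-Hk}\le C\eps^{H(\vartheta-k)}$.
\end{proof}

For a bounded drift, this gives the first derivative in $x_2$ for every $H\in(0,1)$, and the second derivative for every $H<\frac12$.

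\section{Appendix}

We first collect the properties of fractional Brownian motion used above. We rely on three standard facts; see \cite{DU,N}. For every $s$, the restrictions of $B^H$ and $B$ to $[0,s]$ span the same Gaussian space. For $d=1$ and a step function $\phi$,
\[
E\Big|\int\phi\,dB^H\Big|^2=c\int_\R|\hat\phi(y)|^2|y|^{1-2H}dy .
\]
Finally,
\begin{equation}\label{hyper}
K_H(y,r)=c\,(y-r)^{H-\frac12}\,{}_2F_1\big(H-\tfrac12,\tfrac12-H;H+\tfrac12;1-y/r\big),\qquad0<r<y .
\end{equation}

\begin{lemma}\label{Gauss}
Let $0\le s<t\le T$ and $\ell=t-s$.
\begin{itemize}
\item[(i)] $\gamma^{s,t}\in\HH_s$ and $\|\gamma^{s,t}\|_\HH\le C\ell^{-H}$.
\item[(ii)] $\int_s^tK_H(t,r)^2dr\ge c\,\ell^{2H}$.
\item[(iii)] Let $s\ge s_1>0$ and $\ell\le\rho\le T-t$. There is a random $\zeta^\rho\in\HH^d_t$ that equals $\zeta^{s,t}$ on $[t+\rho,T]$ and satisfies $\big\|\,\|\zeta^\rho\|_\HH\big\|_m\le C(\ell/\rho)^{1/2}$, where $C$ also depends on $s_1$.
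\end{itemize}
\end{lemma}

\begin{proof}
We may take $d=1$.

(i) The derivative of $\gamma^{s,t}$ is $\ell^{-1}1_{[s,t]}$, whose Fourier transform is bounded by $1\wedge2/(\ell|y|)$. Also $\int_\R(1\wedge(\ell|y|)^{-2})|y|^{2H-1}dy=C\ell^{-2H}$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\Big|\int\phi\,d\gamma^{s,t}\Big|\le C\ell^{-H}\Big\|\int\phi\,dB^H\Big\|_2
\]
for all step functions $\phi$. The Riesz representation theorem gives $h$ with $\|h\|_{L^2}\le C\ell^{-H}$ and $\gamma^{s,t}(r)=E[B^H_r\int h\,dB]=K_Hh(r)$. Since $\gamma^{s,t}$ vanishes on $[0,s]$, the variable $\int h\,dB$ is orthogonal to $B^H|_{[0,s]}$, and hence to $B|_{[0,s]}$. So $h=0$ on $[0,s]$.

(ii) Apply the Cauchy--Schwarz inequality to $1=\gamma^{s,t}(t)=\int_s^tK_H(t,r)h(r)\,dr$.

(iii) The hypergeometric function in (\ref{hyper}) is smooth on $(-\infty,1)$. So $|\partial_y^iK_H(y,r)|\le C(y-r)^{H-1/2-i}$ for $i\le2$ and $s_1\le r<y\le T$. Hence $\zeta_y=\int_s^tK_H(y,r)\,dB_r$ is smooth for $y>t$, and
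\[
\|\zeta^{(i)}_y\|_m\le C\ell^{1/2}(y-t)^{H-1/2-i},\qquad y\ge t+\ell,\quad i\le2 .
\]
With $t'=t+\rho$, put
\[
\zeta^\rho=(\zeta_{t'}-\rho\,\zeta'_{t'})\gamma^{t,t'}+(T-t)\zeta'_T\,\gamma^{t,T}-\int_{t'}^T(y-t)\zeta''_y\,\gamma^{t,y}\,dy .
\]
This function vanishes on $[0,t]$. Its derivative is $\zeta_{t'}/\rho$ on $(t,t')$ and $\zeta'$ on $(t',T)$. So it equals $\zeta$ on $[t',T]$. By (i), its $\HH$-norm is bounded in $L^m$ by
\[
C\ell^{1/2}\Big(\rho^{-1/2}+(T-t)^{-1/2}+\int_\rho^\infty y^{-3/2}dy\Big)\le C(\ell/\rho)^{1/2}.\qedhere
\]
\end{proof}

The remaining arguments adapt the sewing estimates of \cite{Le,BLMy,GG}. From now on $\ell=t-s$, and $\D_j$ is the partition of $[s,t]$ into $2^j$ equal intervals.

\begin{lemma}\label{Krylov}
Let $\theta>1$. Let $\psi$ be any continuous adapted integrable process, and put $X=w+\psi+Z^{s_0}$. Let $f$ be Borel and continuous in $x$, with $r\mapsto\|f(r)\|_\infty$ integrable. Then, for $s_0\le s<t\le T$,
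\[
\Big|E_s\int_s^tf(r,X_r)\,dr\Big|\le C\|f\|_{q,\alpha}\Big(\ell^{H\theta}+\sum_{j\ge1}(2^{-j}\ell)^\kappa\sum_{I\in\D_j}E_s|\psi_I|\Big).
\]
\end{lemma}

\begin{proof}
Let $r_j$ be the left endpoint of the interval of $\D_j$ containing $r$, and put $X^j_r=w_r+\psi_{r_j}+Z^{s_0}_r$. Then $\int_s^tf(r,X^j_r)\,dr\to\int_s^tf(r,X_r)\,dr$ in $L^1$.

Given $\F_{r_j}$, the variables $X^j_r$ and $X^{j-1}_r$ are Gaussian with the same covariance $\nu\,\mathrm{Id}$, and $\nu\ge c(r-r_j)^{2H}$ by Lemma \ref{Gauss}(ii). If $r$ lies in the left half $I'$ of an interval $I\in\D_{j-1}$, they coincide. If $r$ lies in the right half $I''$, their means differ by $\psi_{I'}$. For $i=0,1$ we have $\|\nabla^iP_\nu f(r)\|_\infty\le C(r-r_j)^{H(\alpha-i)}\|f(r)\|_{\C^\alpha}$. Since $\theta>i$, H\"older's inequality bounds the integral of this quantity over an interval of $\D_j$ by $C\|f\|_{q,\alpha}(2^{-j}\ell)^{H(\theta-i)}$. Use $i=0$ for the term $j=0$, use $i=1$ for the differences between consecutive levels, and sum over $j$.
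\end{proof}

\begin{proof}[Proof of Lemma \ref{Apriori}]
Fix $\bar\alpha\in(\alpha-2,\alpha)$ so close to $\alpha$ that the condition on the exponents in (A), respectively (B), still holds. The bound $\|P_\nu(b_n-b)(r)\|_\infty\le C\nu^{\alpha/2}(1\wedge(n\nu)^{-1})\|b(r)\|_{\C^\alpha}$ gives
\begin{equation}\label{moll}
\|b_n-b_{n'}\|_{q,\bar\alpha}\le Cn^{-(\alpha-\bar\alpha)/2},\qquad n'\ge n .
\end{equation}

\emph{Case (A).} Let $V_{s,t}$ be the variation of $\psi$ on $[s,t]$. Stop $\psi$ when $V_{s_0,\cdot}$ reaches $N$, and let $X^N$ and $V^N$ correspond to the stopped process. Along a subsequence, $A^n\to\psi$ a.s.\ at all rational times. By lower semicontinuity of the variation, $V^N_{s,t}\le\liminf_n\int_s^t|b_n|(r,X^N_r)\,dr$ along this subsequence. Since $\|\,|b_n|\,\|_{q,\alpha}\le M$, Fatou's lemma and Lemma \ref{Krylov} give
\[
E_sV^N_{s,t}\le C\ell^{H\theta}+C\ell^\kappa E_sV^N_{s,t}.
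\]
For small $\ell$ we absorb the last term and let $N\to\infty$. Splitting longer intervals, we get $E_sV_{s,t}\le C\ell^{H\theta}$ for all $s<t$. By Lemma \ref{Krylov}, the same bound holds for $E_s\int_s^t|b_n|(r,X_r)\,dr$.

Khasminskii's lemma states that a continuous increasing adapted process $V$ with $E_rV_{r,t}\le L$ for all $r\in[s,t]$ satisfies $EV_{s,t}^m\le m!\,L^m$. This gives the bounds on the moments.

For $f=b_n-b_{n'}$, Lemma \ref{Krylov} with $\bar\alpha$ gives $|E_r\int_r^tf(y,X_y)\,dy|\le C\|f\|_{q,\bar\alpha}$. Hence
\[
E|A^n_t-A_t^{n'}|^2=2E\int_{s_0}^tf(r,X_r)\cdot E_r\Big[\int_r^tf(y,X_y)\,dy\Big]dr\le C\|f\|_{q,\bar\alpha}.
\]
Now use (\ref{moll}) and let $n'\to\infty$.

\emph{Case (B).} Let $m\ge2$, $\beta=(1+H)/2$ and $\ell_0\le1$. Put $[\psi]=\sup_{0<t-s\le\ell_0}\|\psi_{s,t}\|_m/(t-s)^\beta$, which is finite by Definition \ref{Def}. Let $f$ be bounded and continuous in $x$, and put $A=\int_{s_0}^\cdot f(r,X_r)\,dr$. Since $\kappa+\beta>1$ and $\kappa+\beta\ge H\theta$, Lemma \ref{Krylov} gives
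\[
\|E_sA_{s,t}\|_m\le L\,\ell^{H\theta},\qquad L=C\|f\|_{\infty,\alpha}(1+[\psi]),\qquad\ell\le\ell_0 .
\]
Put $T_j=\sum_{[r,r']\in\D_j}E_rA_{r,r'}$. Then $A_{s,t}-T_j$ is a sum of $2^j$ martingale differences of size $O(2^{-j})$, so it tends to $0$ in $L^2$. Likewise, $T_{j+1}-T_j$ is a sum of $2^j$ martingale differences, each of $L^m$ norm at most $2L(2^{-j}\ell)^{H\theta}$. By Burkholder's inequality, $\|T_{j+1}-T_j\|_m\le CL\,2^{j/2}(2^{-j}\ell)^{H\theta}$. This is summable, because $H\theta>\frac12$. We conclude that
\begin{equation}\label{sew}
\|A_{s,t}\|_m\le C\|f\|_{\infty,\alpha}(1+[\psi])\,\ell^{H\theta},\qquad\ell\le\ell_0 .
\end{equation}
Take $f=b_n$ and let $n\to\infty$. Fatou's lemma gives $[\psi]\le C\ell_0^{H\theta-\beta}(1+[\psi])$. Since $H\theta>\beta$, we get $[\psi]\le1$ for an $\ell_0$ that depends only on the parameters. Now (\ref{sew}) gives the bounds on $A^n$ and $\psi$. Finally, apply (\ref{sew}) with $\bar\alpha$ to $f=b_n-b_{n'}$, use (\ref{moll}), and let $n'\to\infty$.
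\end{proof}

\begin{lemma}\label{Classical}
Let $b$ be a function satisfying (A). Then $X=w+\psi+Z^{s_0}$, with $\psi$ continuous and adapted, is a solution in the sense of Definition \ref{Def} if and only if, almost surely, $\int_{s_0}^T|b(r,X_r)|\,dr<\infty$ and $\psi=\int_{s_0}^\cdot b(r,X_r)\,dr$.
\end{lemma}

\begin{proof}
Under either notion $\psi$ has finite variation. So it suffices to show, for any such $\psi$, that $\int|b|(r,X_r)\,dr<\infty$ a.s.\ and that $\int|b_n-b|(r,X_r)\,dr\to0$ in probability. By stopping, we may assume that the variation of $\psi$ is at most $N$.

Choose $\bar\alpha<\alpha$ and a finite $\bar q\le q$ for which the exponent $\theta$ still exceeds $1$. Lemma \ref{Krylov} gives
\begin{equation}\label{occ}
E\int_{s_0}^Tf(r,X_r)\,dr\le C_N\|f\|_{\bar q,\bar\alpha}
\end{equation}
for the functions $f\ge0$ considered there. Since $L^p\subset\C^{\bar\alpha}$ for large finite $p$, the expected occupation measure of $(r,X_r)$ is absolutely continuous. Applying Fatou's lemma to $P_{1/n}f$, which converges to $f$ a.e., extends (\ref{occ}) to all Borel $f\ge0$. The choice $f=|b|$ gives the first assertion.

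For the second, take $f_n=|b_n-b|1_{\{|x|\le R\}}$. For almost every $r$, we have $f_n(r)\to0$ in $L^1(\R^d)$ and
\[
\|P_\nu f_n(r)\|_\infty\le C\min\big(\nu^{\alpha/2}\|\,|b(r)|\,\|_{\C^\alpha},\ \nu^{-d/2}\|f_n(r)\|_{L^1}\big).
\]
Hence $\|f_n(r)\|_{\C^{\bar\alpha}}\to0$, and $\|f_n\|_{\bar q,\bar\alpha}\to0$ by dominated convergence. Since $R$ is arbitrary and $X$ has bounded paths, (\ref{occ}) completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACHP} O. Amine, E. Coffie, F. Harang, F. Proske, A Bismut-Elworthy-Li formula for singular SDE's driven by a fractional Brownian motion and applications to rough volatility modeling. Commun. Math. Sci. 18 (2020), 1863--1890. Numbering refers to the 2018 version, arXiv:1805.11435.
\bibitem{AGRT} L. Anzeletti, L. Galeati, A. Richard, E. Tanr\'e, On the density of singular SDEs with fractional noise and applications to McKean-Vlasov equations. arXiv:2506.11900.
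\bibitem{BC} V. Bally, L. Caramellino, Convergence and regularity of probability laws by using an interpolation method. Ann. Probab. 45 (2017).
\bibitem{BNP} D. Ba\~nos, T. Nilssen, F. Proske, Strong existence and higher order Fr\'echet differentiability of stochastic flows of fractional Brownian motion driven SDE's with singular drift. arXiv:1511.02717.
\bibitem{Bi} J.-M. Bismut, Large Deviations and the Malliavin Calculus. Birkh\"auser, 1984.
\bibitem{BG} O. Butkovsky, S. Gallay, Weak existence for SDEs with singular drifts and fractional Brownian or L\'evy noise beyond the subcritical regime. arXiv:2311.12013.
\bibitem{BLMa} O. Butkovsky, K. L\^e, T. Matsuda, Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts. arXiv:2611.16344.
\bibitem{BLMy} O. Butkovsky, K. L\^e, L. Mytnik, Stochastic equations with singular drift driven by fractional Brownian motion. arXiv:2302.11937.
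\bibitem{BLL} O. Butkovsky, C. Ling, G. Lucertini, Weak approximation rates for SDEs driven by fractional Brownian motion with bounded drift. arXiv:2612.16249.
\bibitem{BM} O. Butkovsky, L. Mytnik, Weak uniqueness for singular stochastic equations. arXiv:2405.13780.
\bibitem{CG} R. Catellier, M. Gubinelli, Averaging along irregular curves and regularisation of ODEs. Stochastic Process. Appl. 126 (2016).
\bibitem{CDP} E. Coffie, S. Duedahl, F. Proske, Sensitivity analysis with respect to a stock price model with rough volatility via a Bismut-Elworthy-Li formula for singular SDEs. arXiv:2107.06022.
\bibitem{DR} A. Debussche, M. Romito, Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. Probab. Theory Related Fields 158 (2014).
\bibitem{DU} L. Decreusefond, A. S. \"Ust\"unel, Stochastic analysis of the fractional Brownian motion. Potential Anal. 10 (1999).
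\bibitem{EL} K. D. Elworthy, X.-M. Li, Formulae for the derivatives of heat semigroups. J. Funct. Anal. 125 (1994).
\bibitem{Fan} X. Fan, Bismut formulae and applications for stochastic (functional) differential equations driven by fractional Brownian motions. arXiv:1308.5309.
\bibitem{F} E. Fourni\'e, J.-M. Lasry, J. Lebuchoux, P.-L. Lions, N. Touzi, Applications of Malliavin calculus to Monte Carlo methods in finance. Finance Stoch. 3 (1999).
\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes. Bernoulli 16 (2010).
\bibitem{GG} L. Galeati, M. Gerencs\'er, Solution theory of fractional SDEs in complete subcritical regimes. Forum Math. Sigma 13 (2025).
\bibitem{GJR} J. Gatheral, T. Jaisson, M. Rosenbaum, Volatility is rough. Quant. Finance 18 (2018).
\bibitem{HR} E. Hess-Childs, K. Rowan, Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.
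\bibitem{Ku} T. G. Kurtz, Weak and strong solutions of general stochastic models. Electron. Commun. Probab. 19 (2014).
\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications. Electron. J. Probab. 25 (2020).
\bibitem{MMNPZ} O. Menoukeu-Pamen, T. Meyer-Brandis, T. Nilssen, F. Proske, T. Zhang, A variational approach to the construction and Malliavin differentiability of strong solutions of SDE's. Math. Ann. 357 (2013).
\bibitem{N} D. Nualart, The Malliavin Calculus and Related Topics, 2nd ed. Springer, 2006.
\bibitem{NO} D. Nualart, Y. Ouknine, Regularization of differential equations by fractional noise. Stochastic Process. Appl. 102 (2002).
\bibitem{Pa} A. Pannier, Functional integration by parts formulae for stochastic Volterra processes. arXiv:2605.30068.
\bibitem{SM} E. S\"onmez, Y. Mishura, Strong uniqueness for fractional stochastic differential equations with sign drift. arXiv:2610.30889.
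\bibitem{VZ} F. Viens, J. Zhang, A martingale approach for fractional Brownian motions and related path dependent PDEs. Ann. Appl. Probab. 29 (2019).
\end{thebibliography}

\end{document}
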